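# The sharp rate of intrinsic flat stability in the positive mass theorem for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n\subset\mathbb R^{n+1}$ be an asymptotically flat graph with nonnegative scalar curvature and small mass $m$. We show that the part of $M$ over a ball, if it has bounded height, is within intrinsic flat distance $O(m\log\frac1m)$ of that ball for $n=3$, and within $O(m^{2/(n-1)})$ for $n\ge4$. Its volume is within $O(m)$ of the Euclidean volume. Schwarzschild space attains all of these rates. This makes the stability theorem of Huang–Lee–Sormani and Huang–Lee–Perales quantitative and sharp. It also removes their hypotheses on level sets and their uniform asymptotic assumptions.

## 1. Introduction

Let $n\ge3$. Let $U\subset\mathbb R^n$ be a bounded open set, possibly empty, with smooth boundary and connected complement. Let $f\in C^\infty(\mathbb R^n\setminus\overline U)\cap C^0(\mathbb R^n\setminus U)$, and suppose its graph $M$ is a smooth hypersurface with boundary. We call $M$ **admissible** if:

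1. its scalar curvature $\mathrm{Scal}$ is nonnegative;
2. $f$ is locally constant on $\partial U$, and $|Df|\to\infty$ at $\partial U$;
3. as $|x|\to\infty$, we have $Df\to0$, $f$ has a limit in $[-\infty,\infty]$, and $f=O(|x|^\beta)$ for some $\beta\ge0$, with $\beta<3/4$ if $n=3$ and $\beta<1/2$ if $n\ge4$.

The growth bound follows from the usual decay condition $|Df|^2=O(|x|^{-\tau})$ with $\tau>(n-2)/2$. It is used only qualitatively.

The ADM mass is
$$m=\lim_{r\to\infty}\frac1{2(n-1)|S^{n-1}|}\int_{\partial B_r}J\cdot e_r,\qquad J=\frac{\Delta f\,Df-D^2f\,Df}{1+|Df|^2}.$$
It is nonnegative and vanishes only for hyperplanes [La, HW1, HW2]. We assume $0<m<\infty$.

Write $\Pi:M\to\mathbb R^n$ for the projection, $\hat x=(x,f(x))$ for the lift of $x$, and $d_{\mathcal F}$ for the intrinsic flat distance [SW]. Balls are closed.

### Previous results

Lee and Sormani [LS] conjectured that the positive mass theorem is stable in the intrinsic flat sense, and proved this in rotational symmetry. For graphs, the best previous result concerns the class $\mathcal G_n(r_0,\gamma,D,\alpha)$, $\alpha<0$. It consists of the admissible graphs satisfying four further conditions:

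- **(a)** Almost every level set of $f$ is strictly mean-convex and outward-minimizing.
- **(b)** $U\subset B_{r_0/2}$, and $|Df|\le\gamma$ for $|x|\ge r_0/2$.
- **(c)** For $n=3,4$, $f$ is within $\gamma|x|^\alpha$ of a Schwarzschild graph for $|x|\ge r_0$. For $n\ge5$, $f$ has a finite limit at infinity.
- **(d)** Every point of $\Pi^{-1}(B_{r_0})$ is within distance $D$ of $\Pi^{-1}(\partial B_{r_0})$.

Huang, Lee and Perales [HLP, Theorems 3.2 and 3.3], completing [HLS] and extending [AP], proved the following for this class. If $m\to0$ and $r\ge r_0$, then $\Pi^{-1}(B_r)$ converges to $B_r$ in $d_{\mathcal F}$ and in volume. Geodesic balls centred over $\partial B_{r_0}$ converge likewise. Del Nin and Perales [DP] gave another proof of the first statement. These theorems give no rate for $d_{\mathcal F}$. The quantitative estimates of Huang and Lee [HL] concern the extrinsic flat distance, and assume (a) and, for $n=3,4$, (c).

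For general manifolds, Dong and Song [DS] ($n=3$) and Wang and Zhang [WZ] (all $n$) proved measured Gromov–Hausdorff stability after removing a region of small boundary area. They use the length metric of what remains, and do not obtain intrinsic flat convergence of the original regions. The general intrinsic flat conjecture is listed as open in [So]. The present paper treats only graphs.

### New results

Put
$$\omega(t)=\begin{cases}t\log(e+1/t),&n=3,\\ t^{2/(n-1)},&n\ge4.\end{cases}$$
The function $\omega$ is increasing and $\omega(t)/t$ is decreasing. The constants $c,C>0$ **depend only on $n$**.

**Theorem 1.** *Let $M$ be admissible. Let $B\subset\mathbb R^n$ be any ball of radius $r$ with $\partial B\cap\overline U=\emptyset$ and $\mu:=m/r^{n-2}\le1$. Put $\Omega=\Pi^{-1}(B)$ and $h=\operatorname{osc}_{B\setminus U}f$. Then*
$$d_{\mathcal F}(\Omega,B)\le C(r^n+r^{n+1})\,\omega(\mu)+Ch\,r^{n-1}\mu^{\frac n{n-1}},$$
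$$\big|\operatorname{Vol}\Omega-|B|\big|\le Cr^n\mu+Ch\,r^{n-1}\mu^{\frac n{n-1}}.$$
*Here $\Omega$ may carry either the distance of $M$ or its own length distance.*

In $\mathcal G_n(r_0,\gamma,D,\alpha)$, with $B=B_r$ and $r\ge r_0$, conditions (b) and (d) give $h\le 2D+\pi\gamma r$. So on that class the intrinsic flat distance is $O(\omega(m))$ and the volume error is $O(m)$.

More generally, convergence needs none of (a)–(d). It suffices that $h=o(m^{-n/(n-1)})$. Some restriction on $h$ is necessary, because of the deep wells of [LS].

**Theorem 2 (sharpness).** *Let $M$ be the Schwarzschild graph of sufficiently small mass $m$, and let $\Omega=\Pi^{-1}(B_1)$. For either distance,*
$$c\,\omega(m)\le d_{\mathcal F}(\Omega,B_1)\le C\omega(m),\qquad cm\le \operatorname{Vol}\Omega-|B_1|\le Cm.$$

For geodesic balls, taken with the distance of $M$, no height bound is needed. In the next statement, $d_{\mathcal F}$ is considered for those radii at which the balls are integral current spaces, which includes almost every radius.

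**Theorem 3.** *Let $M_j$ be admissible with $m_j\to0$, and let $p_j\in M_j$. The following are equivalent.*

1. *For every $R>0$, the balls $B_{M_j}(p_j,R)$ converge to $B_R$ in $d_{\mathcal F}$ and in volume.*
2. *For every $s>0$, $\liminf_j\operatorname{Vol}B_{M_j}(p_j,s)>0$.*

The second condition is immediate for the base points in [HLP], by (b).

### Method

The rate comes from a competition. In Schwarzschild space, a curve passing the centre at distance $a$ pays $a^2$ for the detour and $m\int_a^1r^{2-n}dr$ for the stretching of the metric. The minimum of the sum is comparable to $\omega(m)$. We show that no graph does worse.

The main step is Proposition 9. It uses convexity of the cone of allowed second fundamental forms to symmetrize about a line.

Several auxiliary ideas come from elsewhere. Section 2 adapts to graphs the gradient estimates of Trudinger and Wang [TW] for $2$-convex functions. Averaging over segments to bound distances is used in [APS, AP]. Lemma 11 is a form of Gustin's boxing argument [Gu].

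Besides standard facts on Sobolev functions and currents [AK], we use two results. They are stated as Theorems 2.6 and 2.8 in the arXiv version of [HL].

- **(F1)** (Reilly; Lam [La].) $\operatorname{div}J=\mathrm{Scal}$. Hence the flux of $J$ through any sphere enclosing $\overline U$ is at most $2(n-1)|S^{n-1}|m$.
- **(F2)** (Huang–Wu [HW1, HW2].) The mean curvature of an asymptotically flat graph with $\mathrm{Scal}\ge0$, entire or with boundary as in condition 2, does not change sign.

Translations preserve the mass, and dilation by $1/r$ replaces $m$ by $m/r^{n-2}$. We write $\langle u\rangle_S$ for the average of $u$ over $S$, and fix
$$q=\frac{2n}{n-1}\in(2,3].$$

## 2. Local estimates

Outside $\overline U$, put
$$W=\sqrt{1+|Df|^2},\quad V=\frac{Df}W,\quad v=|V|,\quad P=(I+Df\otimes Df)^{-1/2},\quad A=\frac1WP\,D^2f\,P.$$
Then $A$ is the second fundamental form in an orthonormal frame. We have $H=\operatorname{tr}A=\operatorname{div}V$ and $\mathrm{Scal}=H^2-|A|^2$.

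By (F2), after replacing $f$ by $-f$ if necessary, $H\ge0$. Thus $A$ lies in
$$\Gamma=\{S=S^T:\ |S|\le\operatorname{tr}S\}.$$
This is a closed convex cone, invariant under orthogonal conjugation. For $S\in\Gamma$ and a unit vector $e$,
$$-\tfrac{n-2}n\operatorname{tr}S\le S(e,e)\le\operatorname{tr}S.\tag{2.1}$$
Indeed, with $t=\operatorname{tr}S$ and $\lambda=S(e,e)$, we have $t^2\ge\lambda^2+(t-\lambda)^2/(n-1)$. This says $(t-\lambda)((n-2)t+n\lambda)\ge0$.

Where $Df\neq0$, let $\eta=Df/|Df|$. Then $Dv=W^{-3}D^2f\,\eta=W^{-1}P^{-1}A\eta$. Since $P^{-1}\eta=W\eta$ and $P^{-1}$ has operator norm $W$,
$$|Dv|\le H,\qquad Dv\cdot\eta=A(\eta,\eta).$$
Because $(q-1)\frac{n-2}n<1$, inequality (2.1) gives
$$\operatorname{div}(v^{k-1}V)=v^{k-1}\big(H+(k-1)A(\eta,\eta)\big)\ge c\,v^{k-1}H\qquad(1\le k\le q).\tag{2.2}$$
The resulting inequality also holds, trivially, where $Df=0$.

**Lemma 4.** *The field $V$ extends continuously to $\partial U$ as the outer unit normal $\nu_U$. The function $f$ is bounded below.*

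*Proof.* The normal $(-V,1/W)$ extends smoothly to $\partial M$, where it is horizontal. So $V=\pm\nu_U$ on each component of $\partial U$. The trace of $A$ over $T\partial M$ is $\operatorname{div}_{\partial U}V$, and it is nonnegative by (2.1).

Since $\mathbb R^n\setminus U$ is connected, $\nu_U$ points to the unbounded side of each component. Hence $\operatorname{div}_{\partial U}\nu_U>0$ at the point of that component farthest from the origin. The sign is therefore $+$.

Suppose $f\to-\infty$. For a sufficiently negative regular value $t$, the divergence theorem gives
$$0\le\int_{\{f>t\}}H=-\int_{\{f=t\}}v-|\partial U|<0,$$
a contradiction. So the limit of $f$ is not $-\infty$, and $f$ is bounded below. ∎

We normalize $f\ge0$. On $\overline U$ we set $v=1$, $A=0$ and $H=0$. Then $v$ is continuous on $\mathbb R^n$.

**Lemma 5.** *Let $\zeta\ge0$ be Lipschitz with compact support. For $1\le k\le q$, $t\in\mathbb R$ and $h\ge0$,*
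$$\int\zeta v^{k-1}H\le C\int|D\zeta|\,v^k,\tag{2.3}$$
$$\int_{\{t\le f\le t+h\}}\zeta\,|Df|\,v^q\le h\int|D\zeta|\,v^q.\tag{2.4}$$

*Proof.* Let $\theta\ge0$ be Lipschitz and nondecreasing. Integrate the divergence of $\theta(f)\zeta v^{k-1}V$ over $\{\operatorname{dist}(\cdot,U)>s\}$ and let $s\to0$. By Lemma 4, the boundary term tends to $-\int_{\partial U}\theta(f)\zeta\le0$. With (2.2), this gives
$$\int_{\mathbb R^n\setminus\overline U}\zeta\big(c\,\theta(f)v^{k-1}H+\theta'(f)|Df|v^k\big)\le\int_{\mathbb R^n\setminus\overline U}\theta(f)|D\zeta|v^k.$$
Take $\theta=1$ for (2.3), and $\theta(u)=\min((u-t)_+,h)$ for (2.4). ∎

In particular $H\in L^1_{\rm loc}(\mathbb R^n)$. Approximating $v$ by the locally Lipschitz functions $\min(v,1-\epsilon)$, we see that $v\in W^{1,1}_{\rm loc}(\mathbb R^n)$ and $|Dv|\le H$ almost everywhere.

Fix a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
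$$Y=\chi(|Df|)Df\ \text{ outside }\overline U,\qquad Y=0\ \text{ on }\overline U,\qquad E=|DY-A|.$$
The field $Y$ is smooth on $\mathbb R^n$. Where $|Df|\le2$ we have $D^2f=WP^{-1}AP^{-1}=A+O(v^2H)$. Considering the regions $|Df|\le1$ and $|Df|\ge1$ separately, we obtain
$$|Y|\le\min(2,3v),\qquad|DY|\le CH,\qquad E\le Cv^2H\le Cv^{q-1}H.\tag{2.5}$$
Finally, put $\delta(x,r)=\langle v\rangle_{B(x,r)}\le1$.

**Lemma 6.** *For balls with any common centre $x$, and with $\delta(r)=\delta(x,r)$,*
$$\langle v^q\rangle_{B_r}\le C\delta(2r)^q,\qquad r\langle H\rangle_{B_r}\le C\delta(2r),\qquad r\langle E+|Dv^q|\rangle_{B_r}\le C\delta(4r)^q.\tag{2.6}$$
*For every vector $b$ with $|b|\le2$,*
$$\langle|Y-b|^2\rangle_{B_r}\le C\langle|Y-b|\rangle_{B_{2r}}^2+Cr\langle E\rangle_{B_{2r}}.\tag{2.7}$$

*Proof.* Scale to $r=1$. Let $(w,F)$ be either $(v,0)$ or $(|Y-b|,E)$. We claim that, for all $\zeta$ as in Lemma 5,
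$$\int\zeta|Dw^2|\le C\int|D\zeta|w^2+C\int\zeta F.$$
For the first pair this follows from (2.3) with $k=2$. For the second, (2.1) gives $\operatorname{div}(w(Y-b))\ge w(\frac2nH-CE)$. Also $|Dw^2|\le2w(H+E)$ and $w\le4$. Integration by parts proves the claim.

Now let $\zeta$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Put $N=\|\zeta^{n+1}w^2\|_{n/(n-1)}$. The Sobolev inequality, the claim for $\zeta^{n+1}$, and Hölder's inequality give
$$N\le C\int\zeta^nw^2+C\int_{B_2}F\le CN^{\frac n{n+1}}\Big(\int_{B_2}w\Big)^{\frac2{n+1}}+C\int_{B_2}F.$$
Hence $\|w\|_{L^q(B_1)}^2\le N\le C(\int_{B_2}w)^2+C\int_{B_2}F$.

This proves (2.7) and the first inequality in (2.6). The other two follow from (2.3) with $k=1$ and $k=q$, using (2.5) and $|Dv|\le H$. ∎

## 3. The mass controls the slope on every ball

**Lemma 7.** $\displaystyle\limsup_{\rho\to\infty}\rho^{-2}\int_{B_\rho}v^2\le Cm.$

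*Proof.* Let $\kappa>0$ be small, to be chosen depending on $n$ and $\beta$. Write $r=|x|$. Choose $r_1$ so that $\overline U\subset B_{r_1/4}$ and $|Df|\le\kappa$ for $r\ge r_1/2$.

In that region $\Delta f\ge H/2\ge0$. The Caccioppoli inequality for nonnegative subharmonic functions gives
$$\int_{B_{2s}\setminus B_s}|Df|^2=O(s^{n-2+2\beta}).\tag{3.1}$$

Let $\rho>2r_1$. Let $\gamma(r)$ equal $\gamma_0$ for $r<\rho$ and $\gamma_1$ for $r>\rho$, where
$$(\gamma_0,\gamma_1)=\big(\tfrac13,-\tfrac12\big)\ \text{ if }n=3,\qquad(\gamma_0,\gamma_1)=\big(n-2,\tfrac12-\beta\big)\ \text{ if }n\ge4.$$
On $\{r>r_1\}$ put
$$w=r^{2-n}(r/\rho)^{\gamma(r)},\qquad d\nu=\frac wr\,dx,\qquad I=\int|Df|^2d\nu.$$
Then $\int_{r_1}^\infty w\,dr\le C\rho^{3-n}$.

Since $\gamma_1+2\beta<1$, both $I$ and $\int(f/r)^2d\nu$ are finite, by (3.1) and the growth bound. So in the integrations by parts below, the terms at infinity vanish along a sequence of radii. The terms at $r=r_1$ are $O(\rho^{-\gamma_0})=o(\rho^{3-n})$ as $\rho\to\infty$, with $f$ and $r_1$ fixed.

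Let $J_0=W^2J$, so that $J_0^i=\partial_j(f_if_j-|Df|^2\delta_{ij})$. Write $D^\top f$ for the part of $Df$ tangent to the spheres. Since $w'=(2-n+\gamma)w/r$,
$$\int_{r>r_1}w\,J_0\cdot e_r=\int\big[(n-1)f_r^2+\gamma|D^\top f|^2\big]d\nu+o(\rho^{3-n}).$$
Also $|J-J_0|\le C\kappa^2vH$. Apply (2.3) with $k=2$ and $\zeta=w$, cut off in $\{r_1/2<r<r_1\}$ and near infinity. This gives $\int_{r>r_1}wvH\le CI+o(\rho^{3-n})$. Integrating the flux bound (F1) against $w\,dr$, we conclude that
$$\int\big[(n-1)f_r^2+\gamma|D^\top f|^2\big]d\nu\le Cm\rho^{3-n}+C\kappa^2I+o(\rho^{3-n}).\tag{3.2}$$

We claim that
$$\int_{r<\rho}|Df|^2d\nu\le Cm\rho^{3-n}+o(\rho^{3-n}).\tag{3.3}$$
This implies the lemma, since $w/r\ge\rho^{1-n}$ and $v\le|Df|$ on $\{r_1<r<\rho\}$.

For $n\ge4$, choose $\kappa$ with $C\kappa^2\le\gamma_1/2\le1/4$. Then (3.3) follows at once from (3.2).

For $n=3$ we must control the negative term in (3.2). Let $N_-$ and $N_+$ be the $\nu$-integrals of $f_r^2$ over $\{r<\rho\}$ and $\{r>\rho\}$. Define $T_\pm$ in the same way from $|D^\top f|^2$, and put $Z=\int_{r>\rho}(f/r)^2d\nu$.

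Integrating $\partial_r(wf^2)$ along rays gives
$$\int(1-\gamma)(f/r)^2d\nu=2\int(f/r)f_r\,d\nu+o(1).$$
By Young's inequality, the left side is at most $\int\frac4{1-\gamma}f_r^2\,d\nu+o(1)$. Therefore
$$Z\le4N_-+\tfrac{16}9N_++o(1).$$

Next multiply $f\Delta f\ge0$ by $\min(\rho^{-2},\rho^{1/2}r^{-5/2})$, which equals $w/r$ for $r>\rho$. Integration by parts gives
$$N_++T_+\le\tfrac52\int_{r>\rho}(f/r)f_r\,d\nu+o(1)\le\tfrac52\big(\tfrac38Z+\tfrac23N_+\big)+o(1)\le\tfrac{15}4N_-+\tfrac{10}3N_++o(1).$$
In particular $T_+\le\frac{15}4(N_-+N_+)+o(1)$. The left side of (3.2) is thus
$$2(N_-+N_+)+\tfrac13T_--\tfrac12T_+\ \ge\ \tfrac18(N_-+N_+)+\tfrac13T_--o(1)\ \ge\ \tfrac1{38}I-o(1).$$
For small $\kappa$ this proves (3.3). ∎

**Proposition 8.** *For all $x\in\mathbb R^n$ and $r>0$,*
$$\delta(x,r)\le C\sqrt m\,r^{1-n/2}.$$

*Proof.* Translate $x$ to the origin. Put
$$N(r)=\sup_{s\ge r}s^{n/2-1}\delta(s),\qquad\Theta(r)=r^{1-n/2}N(r).$$
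By Lemma 7, $N$ is finite and $\lim_{r\to\infty}N(r)\le C\sqrt m$. It is also positive, continuous and nonincreasing.

Let $F(r)=\int_{B_r}\operatorname{div}Y=\int_{\partial B_r}Y\cdot e_r$. By (2.1),
$$F'=\frac{n-1}rF+\int_{\partial B_r}DY(e_r,e_r)\ge\frac{n-1}rF-\frac{n-2}nF'-C\int_{\partial B_r}E.$$
Hence $(r^{-n/2}F)'\ge-Cr^{-n/2}\int_{\partial B_r}E$. By (2.5) and (2.6), $\limsup_{r\to\infty}r^{-n/2}F(r)\le C\sqrt m$. Integrating from $s$ to infinity and using $H\le\operatorname{div}Y+CE$, we get
$$s^{-n/2}\int_{B_s}H\le C\sqrt m+C\sum_{j\ge0}(2^js)^{-n/2}\int_{B_{2^js}}E.$$

For $t\ge r$, (2.6) gives $t^{-n/2}\int_{B_t}E\le CN(r)\big(N(r)t^{1-n/2}\big)^{q-1}$. Summing the geometric series,
$$s^{-n/2}\int_{B_s}H\le C\sqrt m+CN(r)\Theta(r)^{q-1}\qquad(s\ge r).$$

Since $\delta\to0$ at infinity and $|Dv|\le H$, the Poincaré inequality gives $\delta(s)\le C\sum_{j\ge1}(2^js)^{1-n}\int_{B_{2^js}}H$. Therefore, for some $C_1=C_1(n)$,
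$$N(r)\le C_1\sqrt m+C_1N(r)\Theta(r)^{q-1}.$$

The function $\Theta$ takes every positive value. Choose $r_*$ with $C_1\Theta(r_*)^{q-1}=\frac12$. Then $N(r_*)\le2C_1\sqrt m$, which settles $r\ge r_*$. For $r<r_*$,
$$r^{n/2-1}\delta(r)\le r_*^{n/2-1}=N(r_*)/\Theta(r_*)\le C\sqrt m.\qquad∎$$

Together with (2.6), this gives on every ball of radius $2$
$$\int_{B_2}v^2\le Cm,\qquad\int_{B_2}\big(v^q+|Dv^q|\big)\le Cm^{q/2}.\tag{3.4}$$

## 4. The slope along a line

For $0<a\le1/10$, let $L=\log(1/a)$ if $n=3$, and $L=1$ if $n\ge4$. Note that $La^2\le\omega(a^{n-1})$.

**Proposition 9.** *Suppose $\delta(0,16)\le2^na^{(n-1)/2}$. Then for every unit vector $e$,*
$$\int_0^1\big\langle(Y\cdot e)^2\big\rangle_{B(te,a)}\,dt\le CLa^2.$$

*Proof.* Take $e=e_1$, and let $\rho$ be the distance to the $x_1$-axis. By (2.5) and (2.6),
$$\int_{B_4}|Y|^2\le Ca^{n-1},\qquad\int_{B_4}\big(E+v^q+|Dv^q|\big)\le Ca^n.\tag{4.1}$$

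*Step 1: symmetrization.* Let $Y_a$ be the convolution of $Y$ with a standard nonnegative radial mollifier supported in $B_a$. Average over the orthogonal maps fixing $e_1$:
$$X(x)=\int_{O(n-1)}O^{-1}Y_a(Ox)\,dO.$$
By equivariance, $X=X_1e_1+X_\rho e_\rho$ has no angular component. Since $|Y|\le2$, we have $|X|\le2$ and $|DX|\le C/a$.

Put $\bar E=\operatorname{dist}(DX,\Gamma)$. The distance to $\Gamma$ is convex and invariant under orthogonal conjugation, and $\operatorname{dist}(DY,\Gamma)\le E$. So Jensen's inequality and (4.1) give
$$\int_{B_3}|X|^2\le Ca^{n-1},\qquad\int_{B_3}\bar E\le Ca^n.\tag{4.2}$$

Let $Q(S)=(\operatorname{tr}S)^2-\operatorname{tr}(S^2)$, which is nonnegative on $\Gamma$. The point of $\Gamma$ nearest to $DX$ is symmetric and has norm at most $|DX|$. Hence
$$Q(DX)\ge-C\bar E/a,\qquad|DX-DX^T|\le2\bar E.\tag{4.3}$$

*Step 2: the energy of $X$ near the axis.* With $(DX)_{ij}=\partial_jX_i$, we have $Q(DX)=\operatorname{div}(X\operatorname{div}X-DX\,X)$. Put $\mathcal T_\Phi=\Delta\Phi\,|X|^2-D^2\Phi(X,X)$. For $\Phi\in C_c^\infty$, two integrations by parts give
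$$\int\mathcal T_\Phi=-\int\Phi\,Q(DX)+2\int D\Phi\cdot(DX-DX^T)X.\tag{4.4}$$

Take $\Phi=\zeta^2\Psi(\rho)$. Here $\zeta$ is a smooth radial cutoff, equal to $1$ on $B_2$ and supported in $B_3$, and
$$\Psi(0)=0,\qquad\Psi'(\rho)=\frac{a^{n-3}\rho}{(a^2+\rho^2)^{(n-1)/2}}.$$
On $B_3$ we have
$$0\le\Psi\le CL,\qquad\Psi'\le\frac1a,\qquad\rho\Psi'\le1,\qquad\Delta\Psi=\frac{(n-1)a^{n-1}}{(a^2+\rho^2)^{(n+1)/2}}.$$
By (4.2)–(4.4), $\int\mathcal T_\Phi\le CLa^{n-1}$.

Since $X$ has no angular component,
$$\mathcal T_\Psi=\Delta\Psi\,X_1^2+(n-2)\frac{\Psi'}\rho X_\rho^2.$$
The product rule gives
$$\mathcal T_\Phi=\zeta^2\mathcal T_\Psi+\Psi\mathcal T_{\zeta^2}+2\Psi'\,\partial_\rho(\zeta^2)\,|X|^2-4\zeta\,(D\zeta\cdot X)\,\Psi'X_\rho.$$
Because $|\partial_\rho(\zeta^2)|\le C\rho$, the two middle terms are bounded in absolute value by $CL|X|^2$. The last is bounded by $\frac12\zeta^2(\Psi'/\rho)X_\rho^2+C|X|^2$.

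On $\{\rho\le4a\}$, both $\Delta\Psi$ and $\Psi'/\rho$ are at least $c/a^2$. Using (4.2) once more, we obtain
$$\int_{B_2\cap\{\rho\le4a\}}|X|^2\le CLa^{n+1}.\tag{4.5}$$

*Step 3: return to $Y$.* Let $z=te_1$ with $0\le t\le1$. Let $\xi$ be a cutoff, radial about $z$, equal to $1$ on $B(z,3a)$, supported in $B(z,4a)$, and with $|D\xi|\le C/a$. By symmetry, $\int\xi\operatorname{div}Y_a=\int\xi\operatorname{div}X$. Since $\operatorname{div}Y\ge H-CE$ and $H\ge0$, it follows that
$$a\langle H\rangle_{B(z,2a)}\le C\langle|X|\rangle_{B(z,4a)}+Ca\langle E\rangle_{B(z,5a)}.$$

Let $b=\langle Y_a\rangle_{B(z,a)}$. Its first component is $b_1=\langle X_1\rangle_{B(z,a)}$. The vector $b$ is an average of $Y$ over $B(z,2a)$ with density at most $Ca^{-n}$. So the Poincaré inequality and (2.5) give
$$\langle|Y-b|\rangle_{B(z,2a)}\le Ca\langle H\rangle_{B(z,2a)}.$$

Also $a\langle E\rangle_{B(z,5a)}\le C$, by (2.6) and $\delta\le1$. Inserting these bounds in (2.7) yields
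$$\langle Y_1^2\rangle_{B(z,a)}\le C\langle|X|^2\rangle_{B(z,4a)}+Ca\langle E\rangle_{B(z,5a)}.$$
By (4.5) and (4.1), the integral of the right side over $t\in[0,1]$ is at most $Ca^{1-n}\cdot La^{n+1}+Ca^{2-n}\cdot a^n\le CLa^2$. ∎

## 5. Distances

Let $\varepsilon(x)=\sup_{s>0}\delta(x,s)^2$, the square of the maximal function of $v$. By continuity, $v^2\le\varepsilon$.

**Proposition 10.** *There is $\epsilon_0=\epsilon_0(n)\in(0,\frac1{16})$ with the following property. Let $x,y$ lie in a ball $B$, and suppose $\varepsilon(x),\varepsilon(y)\le\epsilon\le\epsilon_0$. Then $\hat x$ and $\hat y$ are joined in $\Pi^{-1}(B)$ by a curve of length at most $(1+C\omega(\epsilon))|x-y|$.*

*Proof.* Let $a=\epsilon^{1/(n-1)}$, $\ell=|x-y|>0$ and $e=(y-x)/\ell$. For $k\in\mathbb Z$ define
$$z_k=x+2^{k-1}\ell e\quad(k\le0),\qquad z_k=y-2^{-k-1}\ell e\quad(k\ge0),$$
$$s_k=|z_{k+1}-z_k|,\qquad D_k=B\cap B(z_k,2^{-|k|-2}a\ell).$$
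The radii defining $D_k$ and $D_{k+1}$ lie between $as_k/2$ and $as_k$. Their centres lie in $B$, so both sets have measure at least $c(as_k)^n$.

The point $z_k$ is within $2s_k$ of $x$ or of $y$, so $\delta(z_k,16s_k)\le2^n\sqrt\epsilon$. Thus Proposition 9 and (4.1) apply with centre $z_k$ and scale $s_k$.

Choose $(p,p')\in D_k\times D_{k+1}$ uniformly at random, and put $\xi_t=(1-t)p+tp'$. The law of $\xi_t$ is supported in $B(z_k+ts_ke,as_k)$. Its density is at most $C(as_k)^{-n}$, as one sees by conditioning on the endpoint with the smaller weight. Therefore
$$\mathbb E\int_0^1(Y\cdot e)^2(\xi_t)\,dt\le CLa^2.$$
For the locally Lipschitz function $g=\min(v,\frac12)^q$, (4.1) gives in the same way
$$\mathbb E\max_tg(\xi_t)\le\mathbb E\int_0^1(g+2s_k|Dg|)(\xi_t)\,dt\le Ca^{1-n}a^n=Ca.$$

Call $(p,p')$ *good* if its segment lies in $\{v<\frac12\}$ and $\int_0^1(Y\cdot e)^2(\xi_t)\,dt\le C_2La^2$. By Markov's inequality, for $C_2(n)$ large and $\epsilon_0(n)$ small, a pair is bad with probability at most $1/10$.

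For each even $k$, choose $p_k\in D_k$ that forms a good pair with at least two thirds of $D_{k-1}$ and with at least two thirds of $D_{k+1}$. This is possible because each requirement excludes at most $3/10$ of $D_k$. For each odd $k$, we can then choose $p_k\in D_k$ forming good pairs with both $p_{k-1}$ and $p_{k+1}$.

Write $p_{k+1}-p_k=\sigma_ke+u_k$ with $u_k\perp e$. Then $|\sigma_k-s_k|\le2as_k$, $|u_k|\le2as_k$ and $\sum_k\sigma_k=\sum_ks_k=\ell$. On each segment $Df=Y$ and $|Y|\le1$, so its lift has length
$$\int_0^1\sqrt{\sigma_k^2+|u_k|^2+\big(Y\cdot(\sigma_ke+u_k)\big)^2}\,dt\le\sigma_k+CLa^2s_k.$$
The segments lie in $B$ by convexity. Their lifts concatenate to a curve from $\hat x$ to $\hat y$. Summing over $k$ finishes the proof. ∎

**Lemma 11.** *Let $B$ be a unit ball and $\epsilon>0$. The set $B\cap\{\varepsilon>\epsilon\}$ can be covered by balls with radii $r_i\le5$ such that*
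$$\sum_ir_i^{n-1}\le C(m/\epsilon)^{q/2}.$$

*Proof.* Let $t=\sqrt\epsilon$, and let $C_3(n)$ be large. If $t\le C_3\sqrt m$, the ball $B$ itself suffices. Assume $t>C_3\sqrt m$.

Let $B_2$ be concentric with $B$. By (3.4) and the coarea formula, there is $\tau\in(t/4,t/2)$ such that $S=\{v>\tau\}$ has perimeter at most $C(m/\epsilon)^{q/2}$ in the interior of $B_2$.

Let $x\in B$ with $\varepsilon(x)>\epsilon$. By Proposition 8 there is a largest $s$ with $\delta(x,s)=t$, and $s<1$. Then $\delta(x,2s)\le t$, so $\langle v^2\rangle_{B(x,s)}\le Ct^2$ by (2.6). The Cauchy–Schwarz inequality gives
$$t\le\tfrac t2+Ct\,\langle1_S\rangle_{B(x,s)}^{1/2}.$$
Hence $\langle1_S\rangle_{B(x,s)}\ge c_0$ for some $c_0(n)\in(0,\frac12)$.

On the other hand, $\langle1_S\rangle_{B(x,1)}\le4\delta(x,1)/t<c_0$ if $C_3$ is large. So the density of $S$ equals $c_0$ in some ball $B(x,s')$ with $s'<1$. By the relative isoperimetric inequality, $S$ has perimeter at least $c(s')^{n-1}$ inside that ball. The Vitali covering lemma completes the proof. ∎

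## 6. Proofs of Theorems 1 and 3

**Proposition 12.** *Let $B$ be any unit ball and let $m\le1$. There is a compact set $K$ of finite perimeter, with $B\cap\{v\le\frac14\}\subset K\subset B\cap\{v<\frac12\}$, whose lift $\hat K$ satisfies*
$$d_{\mathcal F}(\hat K,B)\le C\omega(m),\qquad\big|\operatorname{Vol}\hat K-|B|\big|\le Cm.\tag{6.1}$$
*Here $\hat K$ carries the restriction $d$ of the distance of $M$ or, if $\partial B\cap\overline U=\emptyset$, of the length distance of $\Pi^{-1}(B)$. Moreover, for all $t\in\mathbb R$ and $h\ge0$,*
$$\operatorname{Vol}\Big(\big(\Pi^{-1}(B)\setminus\hat K\big)\cap\{t\le f\le t+h\}\Big)\le Ch\,m^{q/2}.\tag{6.2}$$

*Proof.* By Sard's theorem, the coarea formula and (3.4), there is a regular value $\tau\in(\frac14,\frac12)$ of $v$ with $\mathcal H^{n-1}(B\cap\{v=\tau\})\le Cm^{q/2}$. Put $K=B\cap\{v\le\tau\}$.

*Volumes.* By (3.4), $|B\setminus K|\le Cm^{q/2}$. On $K$ we have $1\le W\le1+Cv^2$. With (3.4), these facts give the volume bound in (6.1). Where $v>\frac14$ we have $W=|Df|/v\le C|Df|v^q$. So (6.2) follows from (2.4) and (3.4).

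*A common metric space.* Let $G=B\cap\{\varepsilon\le\epsilon_0\}\subset K$. If $G$ is empty, Lemma 11 gives $m\ge c$, and the bound $d_{\mathcal F}(\hat K,B)\le\operatorname{Vol}\hat K+|B|$ suffices. So assume $G\ne\emptyset$.

By Proposition 10, the function $\lambda=C\omega(\varepsilon)$ satisfies
$$d(\hat x,\hat y)\le|x-y|+\lambda(x)+\lambda(y)\qquad(x,y\in G).\tag{6.3}$$
On $\hat K\sqcup B$, keep the given distances on the two pieces, and for $p\in\hat K$, $y\in B$ put
$$\tilde d(p,y)=\inf_{x\in G}\big(d(p,\hat x)+\lambda(x)+|x-y|\big).$$
This is a pseudometric. Indeed, $d(p,p')\le\tilde d(p,y)+\tilde d(p',y)$ by (6.3). Also $|y-y'|\le\tilde d(p,y)+\tilde d(p,y')$, because $\tilde d(p,y)\ge|\Pi p-y|$. The other triangle inequalities are immediate.

The Kuratowski map now gives isometric embeddings $\iota_0:\hat K\to\ell^\infty$ and $\iota_1:B\to\ell^\infty$. The function
$$\Lambda(p)=\|\iota_0(p)-\iota_1(\Pi p)\|=\tilde d(p,\Pi p)$$
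is $2$-Lipschitz, and $\Lambda(\hat x)\le\lambda(x)$ for $x\in G$. Since $\varepsilon>\epsilon_0$ outside $G$, we have $\min(\Lambda(\hat x),1)\le C\omega(\varepsilon(x))$ for all $x\in K$.

Let $\sigma$ be Lebesgue measure on $B$ plus surface measure on $\partial B$. Every ball of radius $s$ has $\sigma$-measure at most $Cs^{n-1}$. So Lemma 11 gives $\sigma(\{\varepsilon>2^jm\})\le C2^{-jq/2}$. Since $\omega(2^jm)\le2^j\omega(m)$ for $j\ge0$, and $q/2>1$, we get $\int\omega(\varepsilon)\,d\sigma\le C\omega(m)$.

Let $T$ be the current of integration over $\hat K$. On $K$ we have $|Df|\le1$, and $\partial K\subset\partial B\cup\{v=\tau\}$. Therefore
$$\mathcal I:=\int\min(\Lambda,1)\,d\big(\|T\|+\|\partial T\|\big)\le C\omega(m)+Cm^{q/2}\le C\omega(m).\tag{6.4}$$

*A filling.* By slicing, there is $u\in(\frac12,1)$ such that $T'=T\llcorner\{\Lambda\le u\}$ is an integral current and the slice $\langle T,\Lambda,u\rangle$ has mass at most $C\mathcal I$. Also $\mathbf M(T-T')\le2\mathcal I$.

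Consider the homotopy
$$F(s,p)=(1-s)\iota_0(p)+s\,\iota_1(\Pi p).$$
It is $1$-Lipschitz in $p$ and $\Lambda(p)$-Lipschitz in $s$. Let $S$ be a $k$-dimensional integral current in $\hat K$, and let $g_0,\dots,g_k$ be $1$-Lipschitz functions on $\ell^\infty$. The Jacobian determinant of $(g_i\circ F)_i$ on $[0,1]\times S$ is then at most $(k+1)!\,\Lambda$ in absolute value. Hence
$$\mathbf M\big(F_\#([0,1]\times S)\big)\le C\int\Lambda\,d\|S\|.$$
For $S=T'$ and $S=\partial T'$, the right side is at most $C\mathcal I$.

The homotopy formula reads
$$(\iota_1\Pi)_\#T'-\iota_{0\#}T'=\partial F_\#([0,1]\times T')+F_\#([0,1]\times\partial T').$$
Since $\Pi$ is $1$-Lipschitz and $\Pi_\#T$ is integration over $K$, we conclude that
$$d_{\mathcal F}(\hat K,B)\le C\mathcal I+2\mathbf M(T-T')+|B\setminus K|\le C\omega(m).\qquad∎$$

**Proof of Theorem 1.** Dilate by $1/r$, apply Proposition 12 with mass $\mu$, and dilate back. Dilation by $r$ multiplies $d_{\mathcal F}$ by at most $\max(r^n,r^{n+1})$. We obtain $\hat K\subset\Omega$ with
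$$d_{\mathcal F}(\hat K,B)\le C(r^n+r^{n+1})\omega(\mu),\qquad\big|\operatorname{Vol}\hat K-|B|\big|\le Cr^n\mu,$$
$$\operatorname{Vol}(\Omega\setminus\hat K)\le Ch\,r^{n-1}\mu^{q/2}.$$
Since $d_{\mathcal F}(\Omega,\hat K)\le\operatorname{Vol}(\Omega\setminus\hat K)$ and $q/2=n/(n-1)$, both estimates follow. ∎

**Proof of Theorem 3.** The first condition clearly implies the second. For the converse, scale to $R=1$.

Let $\mathcal B_j=B_{M_j}(p_j,1)$ and $B^j=B(\Pi p_j,1)$. Let $K_j\subset B^j$ be given by Proposition 12. For large $j$ put $G_j=B^j\cap\{\varepsilon_j\le\sqrt{m_j}\}\subset K_j$. Lemma 11 gives $\operatorname{Vol}(\hat K_j\setminus\hat G_j)\to0$.

The ball $\mathcal B_j$ lies over $B^j$, in a horizontal slab of height $2$. So (6.2) gives $\operatorname{Vol}(\mathcal B_j\setminus\hat K_j)\to0$, and hence $\operatorname{Vol}(\mathcal B_j\setminus\hat G_j)\to0$.

The volume hypothesis now forces $d(p_j,\hat G_j)\to0$. By Proposition 10,
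$$d(p_j,\hat x)\le|x-\Pi p_j|+o(1)\qquad\text{uniformly for }x\in G_j.$$
Thus $\hat G_j\setminus\mathcal B_j$ lies over a shell of width $o(1)$. Since $W\le2$ on $K_j$, it follows that $\operatorname{Vol}(\hat K_j\setminus\mathcal B_j)\to0$.

So the symmetric difference of $\mathcal B_j$ and $\hat K_j$ has volume tending to zero, and (6.1) finishes the proof. ∎

## 7. Proof of Theorem 2

The Schwarzschild metric is
$$g=(1-2mr^{2-n})^{-1}dr^2+r^2g_{S^{n-1}},\qquad r\ge(2m)^{1/(n-2)}.$$
The height of $\Omega$ is bounded as $m\to0$, so the upper bounds follow from Theorem 1.

Since $W=(1-2mr^{2-n})^{-1/2}\ge1+mr^{2-n}$, we have
$$\operatorname{Vol}\Omega-|B_1|\ge cm-Cm^{n/(n-2)}.$$
This proves the lower bound on the volume.

*A quadrilateral with long diagonals.* Let $t\in[\frac12,1]$, and let $e,e'$ be orthonormal. Let $p_1,\dots,p_4$ be the lifts of $te,\ te',\ -te,\ -te'$. The sides of this square stay in $\{\frac13\le r\le1\}$. So, with indices taken mod $4$,
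$$d(p_i,p_{i+1})\le\sqrt2\,t+Cm.\tag{7.1}$$

Consider a curve $(r(s),\theta(s))$ in $M$ from $p_i$ to $p_{i+2}$, and let $b$ be the minimum of $r$ on it. By the Cauchy–Schwarz inequality, its speed is at least
$$(1+mr^{2-n})\sqrt{1-b^2/r^2}\,|\dot r|+b|\dot\theta|.$$
Its length is therefore at least
$$\Big[\pi b+2\int_b^t\sqrt{1-b^2/r^2}\,dr\Big]+2m\int_b^tr^{2-n}\sqrt{1-b^2/r^2}\,dr.$$

The bracket equals $2t$ at $b=0$, and its derivative in $b$ is $2\arcsin(b/t)\ge2b$. So it is at least $2t+b^2$. If $b^2<\omega(m)$, then for small $m$ the last term is at least
$$m\int_{2\sqrt{\omega(m)}}^{1/2}r^{2-n}dr\ge c\,\omega(m).$$
Whatever the value of $b$, we conclude that
$$d(p_i,p_{i+2})\ge2t+c\,\omega(m).\tag{7.2}$$

*The lower bound on $d_{\mathcal F}$.* Embed $\Omega$ and $B_1$ isometrically in a complete metric space $Z$. Suppose their currents satisfy $T_\Omega-T_{B_1}=S_0+\partial S_1$, with $S_0$ and $S_1$ integral currents.

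Let $\Lambda=\min(\operatorname{dist}_Z(\cdot,B_1),1)$. Let $g_1,\dots,g_n$ be $1$-Lipschitz extensions to $Z$ of the coordinate functions $x_i\circ\Pi$ on $\Omega$. Evaluate the identity of currents on $\Lambda\,dg_1\wedge\dots\wedge dg_n$. Since $\Lambda$ vanishes on $B_1$, is at most $1$, and is $1$-Lipschitz,
$$\int_{B_1\setminus U}\Lambda(\hat x)\,dx\le\mathbf M(S_0)+\mathbf M(S_1).\tag{7.3}$$

For a quadrilateral as above, put $\Sigma=\sum_i\Lambda(p_i)$. We claim that $\Sigma\ge c\,\omega(m)$. We may assume $\Sigma<1$. Let $y_i\in B_1$ be nearest to $p_i$ in $Z$. Then $|y_i-y_j|$ differs from $d(p_i,p_j)$ by at most $\Sigma$.

Any four points of Euclidean space satisfy
$$\sum_i|y_i-y_{i+1}|^2-|y_1-y_3|^2-|y_2-y_4|^2=|y_1-y_2+y_3-y_4|^2\ge0.$$
With (7.1) and (7.2), this gives $c\,\omega(m)\le Cm+C\Sigma$. Since $m=o(\omega(m))$, the claim follows.

Average the claim over all orthonormal pairs $(e,e')$ and over $t\in[\frac12,1]$. The left side of (7.3) is then at least $c\,\omega(m)$. Taking the infimum over the embeddings and over $S_0,S_1$ gives $d_{\mathcal F}(\Omega,B_1)\ge c\,\omega(m)$. ∎

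## References

[AK] L. Ambrosio, B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000).

[AP] B. Allen, R. Perales, *Intrinsic flat stability of manifolds with boundary where volume converges and distance is bounded below*, arXiv:2006.13030.

[APS] B. Allen, R. Perales, C. Sormani, *Volume above distance below*, arXiv:2003.01172.

[DP] G. Del Nin, R. Perales, *Rigidity of mass-preserving 1-Lipschitz maps from integral current spaces into $\mathbb R^n$*, arXiv:2210.06406.

[DS] C. Dong, A. Song, *Stability of Euclidean 3-space for the positive mass theorem*, Invent. Math. 239 (2025).

[Gu] W. Gustin, *Boxing inequalities*, J. Math. Mech. 9 (1960).

[HL] L.-H. Huang, D. A. Lee, *Stability of the positive mass theorem for graphical hypersurfaces of Euclidean space*, Comm. Math. Phys. 337 (2015); arXiv:1405.0640.

[HLP] L.-H. Huang, D. A. Lee, R. Perales, *Intrinsic flat convergence of points and applications to stability of the positive mass theorem*, arXiv:2010.07885.

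[HLS] L.-H. Huang, D. A. Lee, C. Sormani, *Intrinsic flat stability of the positive mass theorem for graphical hypersurfaces of Euclidean space*, J. Reine Angew. Math. 727 (2017), and its corrigendum; arXiv:1408.4319.

[HW1] L.-H. Huang, D. Wu, *Hypersurfaces with nonnegative scalar curvature*, J. Differential Geom. 95 (2013); arXiv:1102.5749.

[HW2] L.-H. Huang, D. Wu, *The equality case of the Penrose inequality for asymptotically flat graphs*, Trans. Amer. Math. Soc. 367 (2015).

[La] M.-K. G. Lam, *The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions*, arXiv:1010.4256.

[LS] D. A. Lee, C. Sormani, *Stability of the positive mass theorem for rotationally symmetric Riemannian manifolds*, J. Reine Angew. Math. 686 (2014); arXiv:1104.2657.

[So] C. Sormani, *Geometric stability of the Schoen–Yau zero mass theorem*, arXiv:2604.17599.

[SW] C. Sormani, S. Wenger, *The intrinsic flat distance between Riemannian manifolds and other integral current spaces*, J. Differential Geom. 87 (2011).

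[TW] N. S. Trudinger, X.-J. Wang, *Hessian measures II*, Ann. of Math. 150 (1999).

[WZ] G. Wang, Y. Zhang, *Stability of the Riemannian positive mass theorem in all dimensions*, arXiv:2609.01540.
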